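\documentclass[leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\d{{\partial}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Steepening of long water waves]{Steepening of long water waves
beyond the shallow water limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic two-dimensional gravity water waves over a flat
bottom. Long waves obey the Saint-Venant system until its solution
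forms a shock. We show that, for the full equations, the steepening
goes on until a slope is reached which does not depend on the
wavelength: no solution of period $L$ and mean amplitude $a\le 1$ keeps
its slope below $ca^{3/2}$ during a time $CL/a$. This is the slope of
cnoidal waves. Moreover, unless the surface gets much steeper, a
fraction of the energy, independent of $L$, is carried by the vertical
motion. Nothing is assumed on the shape of the data. The proof rests on
an exact cubic virial identity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider a two-dimensional irrotational fluid of mean depth $1$,
subject to gravity $g=1$. At time $t$ it occupies the domain
\[
 \Omega(t)=\{(x,y)\ ;\ x\in\T,\ 0<y<h(t,x)\},\qquad
 \T=\R/L{\mathbb Z},\qquad h=1+\eta,
\]
where $\eta$ has mean zero and $L\ge1$. The velocity potential $\phi$
and the pressure $P$ solve
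\begin{equation}\label{eq:ww}
\left\{
\begin{aligned}
 &\Delta\phi=0,\qquad \d_t\phi+\tfrac12|\nabla\phi|^2+P+y-1=0
   &&\text{in }\Omega(t),\\
 &\eta_t=\phi_y-\eta_x\phi_x,\qquad P=0&&\text{on }y=h,\\
 &\phi_y=0&&\text{on }y=0.
\end{aligned}
\right.
\end{equation}
The potential is periodic in $x$; this only fixes the Galilean frame.
We measure the size of a solution by its \emph{mean amplitude} $a\ge0$,
\begin{equation}\label{eq:a}
 a^2=\frac1L\int_\T\eta^2\,dx+\frac1L\iint_{\Omega(t)}|\nabla\phi|^2\,dy\,dx .
\end{equation}
This is twice the energy per unit length, and it is independent of time.

A wave which varies on the scale $L$ has slope of order $a/L$. When
$aL^2\gg1$, dispersion is at first negligible. The wave then follows the
Saint-Venant system, whose solutions form shocks in a time of order
$L/a$. Since the works of Rayleigh \cite{Rayleigh}, Ursell \cite{Ursell}
and Benjamin and Lighthill \cite{BL}, one expects that the actual wave
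then turns into a bore, containing short waves whose slope is dictated
by $a$ and not by $L$. To our knowledge, it had not been proved for
\eqref{eq:ww} that such slopes must appear. We show that they do, for
all data. (Regular solutions are defined below.)

\begin{theorem}\label{theo:main}
There are absolute constants $c,C>0$ with the following property. Let
$L\ge1$, and consider a regular solution to \eqref{eq:ww} on $[0,T]$,
with $a>0$. If $T\ge CL/\min(1,a)$, then
\[
 \sup_{[0,T]\times\T}|\eta_x|\ge c\min\big(1,a^{3/2}\big).
\]
\end{theorem}

There is no smallness assumption. The constants depend neither on the
Sobolev norms of the solution, nor on upper or lower bounds for the
depth. The next result shows that the steepening is not due to a few
exceptional points, and that it is visible in the energy.

\begin{theorem}\label{theo:mean}
There are absolute constants $c_0,c,C>0$ with the following property.
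Let $L\ge1$, and consider a regular solution on $[0,T]$, with $0<a\le1$
and $T\ge CL/a$. Then either $\sup|\eta_x|>c_0a$, or
\[
 \frac1{TL}\int_0^T\!\!\int_\T\eta_x^4\,dx\,dt\ge ca^6
 \quad\text{and}\quad
 \frac1{TL}\int_0^T\!\!\iint_{\Omega(t)}\phi_y^2\,dy\,dx\,dt\ge ca^4 .
\]
\end{theorem}

\begin{remark}
The exponent $3/2$ is optimal. The cnoidal waves of Littman
\cite{Littman} are global solutions with amplitude of order $a$,
wavelength of order $a^{-1/2}$ and slope of order $a^{3/2}$, and one may
take for $L$ any multiple of their wavelength. The time $L/a$ is that of
shock formation. For smooth long-wave data, the slope is still $O(a/L)$
during a small fraction of this time (see \cite{ASL,Lannes}, where the
results are stated on the line).
\end{remark}

In the shallow water limit, Theorem~\ref{theo:main} takes the following
form.

\begin{corollary}\label{cor:sw}
Let $\eta_0,\psi_0$ be smooth and $1$-periodic, with $\int_0^1\eta_0=0$,
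$1+\eta_0>0$ and $(\eta_0,\psi_0')\ne0$. There exist $c,T_0>0$ such that
for all small $\delta>0$, any regular solution on $[0,T_0/\delta]$ with
$L=1/\delta$ and
\[
 \eta(0,x)=\eta_0(\delta x),\qquad
 \phi\big(0,x,h(0,x)\big)=\delta^{-1}\psi_0(\delta x)
\]
satisfies $\sup|\eta_x|\ge c$.
\end{corollary}

The initial slope is $O(\delta)$. So either the solution breaks down, or
its slope is multiplied by a factor of order at least $1/\delta$.

\smallbreak
Let us compare these statements with earlier work. The shallow water
limit was justified by Ovsjannikov \cite{Ovs} and by Kano and Nishida
\cite{KN} for analytic data, and by Alvarez-Samaniego and Lannes
\cite{ASL} and Iguchi \cite{Iguchi} in Sobolev spaces. These results
concern times at which the limit is smooth, and the slope is then
$O(\delta)$. The justification of the Korteweg--de Vries equation
\cite{Craig,SW} concerns the regime where $aL^2$ is bounded. After the
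shock time, rigorous descriptions are available for integrable models,
starting with Lax and Levermore \cite{LL}. For the Serre--Green--Naghdi
model there is a formal modulation theory \cite{EGS}.

For the full equations, Castro, C\'ordoba, Fefferman, Gancedo and
L\'opez-Fern\'andez \cite{CCFGL} construct special solutions which turn
over, from data which are already steep. Langella, Maspero, Murgante and
Terracina \cite{LMMT} construct solutions with constant vorticity whose
Sobolev norms grow. Closest to our results are those of Alazard and
Zuily \cite{AZ}. From a quadratic virial identity, they obtain lower
bounds on the slope of arbitrary solutions when $g\le0$. For $g>0$ their
identity expresses the equipartition of energy, and we use it for this
purpose. The mechanism studied here is of higher order, since the
linearized equations have global solutions of slope $O(a/L)$.

\smallbreak
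We work with the following solutions. Set
$\psi(t,x)=\phi(t,x,h(t,x))$.

\begin{definition}
A solution to \eqref{eq:ww} is \emph{regular} on $[0,T]$ if $h>0$ and
$(\eta,\psi)\in C([0,T];H^\sigma(\T))^2$ for some $\sigma>3$.
\end{definition}

Then $\nabla\phi$ and $\phi_t$ are $C^1$ up to the boundary of
$\Omega(t)$, which justifies the computations below. See \cite{Lannes}
for the Cauchy theory.

\smallbreak
The proof combines four conservation laws: mass, momentum, energy, and
the law for $\psi_x$ (see Benjamin and Olver \cite{BO}). We multiply one
density by a primitive of another, in two different ways. In the sum,
the cubic terms which contain neither $\eta_x$ nor vertical motion
cancel, and the leading quartic terms are positive. Pairing conservation
laws in this way is the principle of compensated compactness, due to
Murat and Tartar \cite{Tartar} and developed for systems by DiPerna
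\cite{DiPerna}. Quantitative forms of it appear in \cite{GP} and in
interaction Morawetz estimates \cite{PV}. The use of the momentum
density $\eta\psi_x$ and of the sign of the pressure in Morawetz
inequalities for water waves is due to Alazard, Ifrim and Tataru
\cite{AIT}. The remaining terms are controlled by a weighted identity
for the vertical motion, in the spirit of an identity of Longuet-Higgins
\cite{LH}.

\section{Reduction to a lower bound in the mean}\label{sec:reduc}

From now on, integrals written without a domain are normalized:
\[
 \int G=\frac1L\int_\T G\,dx,\qquad
 \iint G=\frac1L\iint_{\Omega(t)}G\,dy\,dx .
\]
Thus $\int1=\iint1=1$. For a function of time, we set
\[
 [G]=\frac2T\int_0^T\sin^2\Big(\frac{\pi t}T\Big)G(t)\,dt .
\]
We write $\nabla\phi=(u,w)$, and
\[
 b=\min(1,a),\qquad s=\sup_{[0,T]\times\T}|\eta_x|,\qquad
 \lambda=\frac L{bT}.
\]
The symbols $\lesssim$ and $\approx$ involve absolute constants only.

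\begin{proposition}\label{prop:reduc}
There are absolute constants $c_0,\lambda_0>0$ such that every regular
solution with $L\ge1$, $a>0$, $s\le c_0b$ and $\lambda\le\lambda_0$
satisfies
\[
 \Big[\int\eta_x^4\Big]\gtrsim b^2a^4,\qquad
 \Big[\iint w^2\Big]\gtrsim a^4 .
\]
\end{proposition}

Theorem~\ref{theo:mean} follows at once. For Theorem~\ref{theo:main},
either $s>c_0b\ge c_0b^{3/2}$, or the proposition gives
$s^4\gtrsim b^6$.

For Corollary~\ref{cor:sw}, it is enough to check that $a$ has a
positive limit as $\delta\to0$. At $t=0$, the function $\chi=\phi-\psi$
vanishes on the surface, so $\iint\nabla\phi\cdot\nabla\chi=0$. Hence
$\iint|\nabla\chi|^2=\iint\psi_{xx}\chi$. Since $\psi_{xx}=O(\delta)$,
Poincar\'e's inequality gives $\iint|\nabla\chi|^2=O(\delta^2)$.
Therefore
\[
 a^2\longrightarrow\int_0^1\big(\eta_0^2+(1+\eta_0)(\psi_0')^2\big)dx>0 .
\]
The rest of the paper is devoted to Proposition~\ref{prop:reduc}.

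\section{The Saint-Venant system}\label{sec:sv}

This section only explains the choice of the functional, and is not used
in the proofs. Consider a smooth periodic solution of
\[
 \eta_t+(hv)_x=0,\qquad \psi_t+\eta+\tfrac12v^2=0,\qquad v=\psi_x .
\]
With $e=\frac12(\eta^2+hv^2)$, it also satisfies
\[
 (\eta v)_t+\big(\tfrac12\eta^2+\tfrac12v^2+\eta v^2\big)_x=0,\qquad
 e_t+\big(hv(\eta+\tfrac12v^2)\big)_x=0 .
\]
Let $Z$ be the primitive of $\eta$ with mean zero, let $\kappa=\int\psi$,
and let $a^2=2\int e$. Then
\begin{align*}
 \frac d{dt}\int Z\eta v&=\frac12\int\eta(\eta^2-v^2)+\Big(\int\eta v\Big)^2,\\
 \frac d{dt}\int(\psi-\kappa)e&=\frac12\int\eta(v^2-\eta^2)
   +\frac14\int\big(hv^4+(a^2+\eta^2)v^2\big).
\end{align*}
The sum of the two functionals is increasing. For a wave of amplitude
$a\le1$, its size is of order $La^3$ and its derivative is of order
$a^4$. Such a wave cannot remain smooth for a time much longer than
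$L/a$. For \eqref{eq:ww}, the same growth has to be balanced by terms
which involve $\eta_x$ and $w$.

\section{Virial identities}\label{sec:id}

We return to a regular solution of \eqref{eq:ww}. Let $(u_s,w_s)$ be the
velocity on the surface, and let $\phi_0,u_0$ be the values of $\phi,u$
on the bottom. Set
\[
 m=\int_0^hu\,dy,\qquad N=\tfrac12(u_s^2-w_s^2)+\eta_xu_sw_s .
\]
From \eqref{eq:ww} and the relations $u_x=-w_y$, $u_y=w_x$, we get
\begin{equation}\label{eq:laws}
 \eta_t=-m_x,\qquad \psi_t=-\eta-N,\qquad
 N=\tfrac12u_0^2+\d_x\int_0^huw\,dy .
\end{equation}
Since $\eta_t=w_s-\eta_xu_s$ and $\psi_x=u_s+\eta_xw_s$, we also have
\[
 \eta_t\psi_x+\eta_xN=u_sw_s-\tfrac12\eta_x(u_s^2-w_s^2)
 =-\tfrac12\,\d_x\int_0^h(u^2-w^2)\,dy .
\]
Consequently
\begin{equation}\label{eq:mom}
 (\eta\psi_x)_t+\d_x\Big(\tfrac12\eta^2+\eta N
   +\tfrac12\int_0^h(u^2-w^2)\,dy\Big)=0 .
\end{equation}

Let $\Pi=P+y-1$ and $D_t=\d_t+\nabla\phi\cdot\nabla$. Then
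\[
 D_t\nabla\phi=-\nabla\Pi,\qquad D_t\phi=\tfrac12|\nabla\phi|^2-\Pi,
 \qquad \frac d{dt}\iint G=\iint D_tG .
\]
Moreover $\Delta\Pi=-|\nabla^2\phi|^2\le0$, with $\Pi=\eta$ on the
surface and $\Pi_y=0$ on the bottom. Let $\eta(t,x)+r(t,x,y)$ be the
harmonic function in $\Omega(t)$ with the same boundary conditions. By
the maximum principle,
\begin{equation}\label{eq:pressure}
 \Pi=\eta+r+p,\qquad p\ge0,\qquad r=0\ \text{ on }y=h .
\end{equation}

As in \S\ref{sec:sv}, let $Z$ be the primitive of $\eta$ with mean zero
and $\kappa=\int\psi$. Introduce
\begin{gather*}
 I_1=\int Z\eta\psi_x,\qquad
 I_2=\frac12\int(\psi-\kappa)\eta^2+\frac12\iint(\phi-\kappa)|\nabla\phi|^2,\\
 D=\iint|\nabla\phi|^4+\int(a^2+\eta^2)u_0^2 .
\end{gather*}

\begin{proposition}\label{prop:id}
Every regular solution satisfies
\begin{equation}\label{eq:I1}
 I_1'=\Big(\int m\Big)^2+\frac12\int\eta^3+\int\eta^2N
 -\frac12\iint\eta(u^2+3w^2)-\iint\eta_xu(\phi-\psi)
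\end{equation}
and
\begin{equation}\label{eq:I}
\begin{aligned}
 (I_1+I_2)'={}&\frac14D+\Big(\int m\Big)^2+\frac12\iint p|\nabla\phi|^2\\
 &+\frac12\iint r|\nabla\phi|^2-\iint\eta w^2
  -\iint\eta_xu\,(\phi-\psi+\eta w).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We have $Z_t=-m+\int m$. Since $\d_x\int_0^h\phi\,dy=m+\eta_x\psi$, we
also have $\int\eta\psi_x=\int m$. Thus \eqref{eq:mom} gives
\[
 I_1'=\Big(\int m\Big)^2-\int\eta m\psi_x+\frac12\int\eta^3+\int\eta^2N
 +\frac12\iint\eta(u^2-w^2).
\]
Using $u_x=-w_y$ and integrating by parts in $y$, we find
\[
 \d_x\int_0^h(\phi-\psi)u\,dy=\int_0^h|\nabla\phi|^2dy-m\psi_x .
\]
Hence $\int\eta m\psi_x=\iint\eta|\nabla\phi|^2+\iint\eta_xu(\phi-\psi)$,
which proves \eqref{eq:I1}.

Next,
\begin{align*}
 \frac d{dt}\,\frac12\iint\phi|\nabla\phi|^2
 &=\iint\Big(\frac14|\nabla\phi|^4-\frac12\Pi|\nabla\phi|^2
    -\phi\nabla\phi\cdot\nabla\Pi\Big)\\
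 &=\iint\Big(\frac14|\nabla\phi|^4+\frac12\Pi|\nabla\phi|^2\Big)
    -\int\psi\eta\eta_t .
\end{align*}
By \eqref{eq:laws}, $\kappa'=-\frac12\int u_0^2$. Together with the
conservation of \eqref{eq:a}, this yields
\[
 I_2'=\iint\Big(\frac14|\nabla\phi|^4+\frac12\Pi|\nabla\phi|^2\Big)
 -\frac12\int\eta^3-\frac12\int\eta^2N+\frac{a^2}4\int u_0^2 .
\]
We add this to \eqref{eq:I1}. Then \eqref{eq:I} follows from
\eqref{eq:pressure} and from
\begin{equation}\label{eq:eta2N}
 \int\eta^2N=\frac12\int\eta^2u_0^2-2\iint\eta\eta_xuw,
\end{equation}
which is a consequence of \eqref{eq:laws}.
\end{proof}

The equipartition of energy provides a lower bound for $D$.

\begin{lemma}\label{lem:equi}
Let $V=\int\eta\psi$. Then $a^4\le8D-2a^2V'$.
\end{lemma}

\begin{proof}
The field $\big(yuw,\frac y2(w^2-u^2)\big)$ has divergence
$\frac12(w^2-u^2)$, so $\int hN=\frac12\iint(u^2-w^2)$. With
\eqref{eq:laws} and $\int\psi\eta_t=\iint|\nabla\phi|^2$, we recover the
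virial identity of \cite{AZ}:
\[
 V'=\frac12\iint(u^2+3w^2)+\frac12\int u_0^2-\int\eta^2 .
\]
Therefore $a^2\le-V'+\frac52D^{1/2}+D/(2a^2)$. Multiply by $a^2$, and
use $\frac52a^2D^{1/2}\le\frac12a^4+\frac{25}8D$.
\end{proof}

Our last identity concerns the vertical motion. Let $\bar u=m/h$ and
$\bar\phi$ denote the averages of $u$ and $\phi$ over $0<y<h$.

\begin{lemma}\label{lem:vert}
Let $F=F(h)$ be $C^1$ with a Lipschitz derivative, let $k(h)=hF'(h)$,
and let $J=\iint F(h)\,yw$. Then
\begin{align*}
 J'={}&\iint(F+k)w^2+\iint k(u-\bar u)^2+\iint F\,(p+r)\\
 &+\iint\eta_xu\big(F'yw+k'(\phi-\bar\phi)\big)
  -\int k\,\eta_x\bar u\,(\psi-\bar\phi).
\end{align*}
\end{lemma}

\begin{proof}
We have $-\int_0^hy\Pi_y\,dy=\int_0^h(\Pi-\eta)\,dy$ and
$\int_0^hyw\,dy=h(\psi-\bar\phi)$. Hence
\[
 J'=\iint Fw^2+\iint F\,(p+r)+\iint F'\eta_xu\,yw+\int k\,\eta_t(\psi-\bar\phi).
\]
By Green's formula, the last term equals
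\[
 \iint\nabla\phi\cdot\nabla\big(k(\phi-\bar\phi)\big)
 =\iint k\big(w^2+u(u-\d_x\bar\phi)\big)+\iint k'\eta_xu(\phi-\bar\phi).
\]
It remains to substitute $\d_x\bar\phi=\bar u+\eta_x(\psi-\bar\phi)/h$.
\end{proof}

\section{Estimates of the remainders}\label{sec:est}

In this section the time is fixed, and we assume that $s\le b/100$. The
depth may be arbitrarily small or large, so we localize at the scale
$h$, and keep track of the powers of $h$.

\subsection{Weights and local averages}
Set
\[
 \rho=\max(1,h)=1+\eta_+,\qquad f=b+\eta_+,\qquad q=f/\rho .
\]
Then $q$ is a nondecreasing function of $h$, with $b\le q\le1$, and
$q\ge1/2$ where $h\ge2$. Call \emph{admissible} a positive periodic
Lipschitz function $\omega(x)$ such that $h|\omega'|\le\omega/10$. Each
of the functions $\omega=h,\rho,f$ satisfies
$h|\omega'|\le\omega/100$. So the products $h^i\rho^jf^l$ with
$|i|,|j|,|l|\le3$ are admissible.

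We view all the functions as periodic functions of $x\in\R$. For
$z\in\R$, let
\[
 Q_z=\{|x-z|<h(z),\ 0<y<h(x)\},\qquad Q_z'=Q_z\cap\{|x-z|<h(z)/4\}.
\]
On $Q_z$ we have $|h(x)-h(z)|\le h(z)/100$, and
$\omega(x)\approx\omega(z)$ if $\omega$ is admissible. By Fubini's
theorem, for periodic $G\ge0$ and admissible $\omega$,
\begin{equation}\label{eq:fubini}
 \iint\omega G\approx\int\omega(z)h(z)\avg_{Q_z}G
 \approx\int\omega(z)h(z)\avg_{Q_z'}G .
\end{equation}
Let $\alpha(x)=\int_0^xdx'/h(x')$. Define $A,W,S\ge0$ by
\begin{gather*}
 A(z)^4=\avg_{0<y<h(z)}|\nabla\phi(z,y)|^4+\avg_{Q_z}|\nabla\phi|^4,\qquad
 W(z)^2=\avg_{0<y<h(z)}w(z,y)^2+\avg_{Q_z}w^2,\\
 S(z)^2=\eta_x(z)^2+\int_\R e^{-|\alpha(x)-\alpha(z)|/4}\,\eta_x(x)^2\,d\alpha(x).
\end{gather*}
For admissible $\omega$, we have
\begin{equation}\label{eq:AWS}
 \int hA^4\lesssim D,\qquad \int\omega hW^2\lesssim\iint\omega w^2,\qquad
 S\lesssim s,\qquad \int S^4\lesssim\int\eta_x^4 .
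\end{equation}
The first two bounds come from \eqref{eq:fubini}, and the third is
clear. For the fourth, use Jensen's inequality, $dz=h(z)\,d\alpha(z)$,
and $h(z)\le e^{s|\alpha(x)-\alpha(z)|}h(x)$.

Most of the remainders will be bounded by
\[
 \cR=\int h\rho\,SAW+\int h^2S^2A^2 .
\]

\subsection{The pressure}

\begin{lemma}\label{lem:r}
For admissible $\omega$, we have
$\iint\omega|\nabla r|^2\lesssim\int\omega h\eta_x^2$. For all $z$,
\[
 \avg_{Q_z}\big(|\nabla r|^2+\eta_x^2\big)\lesssim S(z)^2,\qquad
 \avg_{Q_z}r^4\lesssim h(z)^4S(z)^4 .
\]
\end{lemma}

\begin{proof}
Assume only that $h|\omega'|\le\omega/2$. We test the equation
$\Delta(\eta+r)=0$ against $\omega r$:
\[
 \iint\omega|\nabla r|^2=-\iint\omega\eta_xr_x-\iint\omega'r\,(r_x+\eta_x).
\]
Since $\int_0^hr^2dy\le h^2\int_0^hr_y^2dy$, the Cauchy--Schwarz
inequality gives $\iint\omega|\nabla r|^2\le9\iint\omega\eta_x^2$.

The same computation applies, with integrals over $x\in\R$, to the
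exponentially decaying weight
$\omega=h^{-2}e^{-|\alpha-\alpha(z)|/4}$. This weight is comparable to
$1/|Q_z|$ on $Q_z$, so we get the second estimate. The third one follows
from the Poincar\'e--Sobolev inequality. We apply it to $r$, extended by
zero, on the rectangle $|x-z|<h(z)$, $0<y<2h(z)$.
\end{proof}

We shall also use Friedrichs' inequality \cite{Friedrichs,CD}. Let $Q$
be a planar domain of diameter $d$, star-shaped with respect to a disc
of radius at least $d/20$. If $u-iw\in L^2(Q)$ is holomorphic, then
\[
 \avg_Q\big|u-\avg_Qu\big|^2\lesssim\avg_Qw^2 .
\]

\begin{lemma}\label{lem:rkin}
We have $\big|\iint r|\nabla\phi|^2\big|\lesssim\cR$. Moreover, for every
periodic Lipschitz function $G(x)$,
\begin{equation}\label{eq:Gr}
 \Big|\iint Gr\Big|\le\iint\big(|r_x|+|\eta_x|\big)
   \big(h^2|G_x|+h|G||\eta_x|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=G(x)(y^2-h^2)/2$. Both $\theta$ and $r$ vanish on the
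surface, and $\theta_y=0$ on the bottom. Since $\eta+r$ is harmonic,
\[
 \iint Gr=\iint r\theta_{yy}=-\iint r_y\theta_y=\iint(r_x+\eta_x)\theta_x .
\]
This proves \eqref{eq:Gr}.

The box $Q_z$ is star-shaped with respect to the disc of center
$(z,h(z)/2)$ and radius $h(z)/4$. So with $u_z=\avg_{Q_z}u$, we have
$\avg_{Q_z}|u-u_z|^2\lesssim W(z)^2$. The holomorphic function $u-iw$
extends by reflection across the bottom. We apply interior estimates to
$u-iw$ and $u-u_z-iw$, on discs of radius $h(z)/2$ centered on the
bottom. For $|x-z|<h(z)/4$, they give
\[
 |u_0(x)|\lesssim A(z),\qquad
 |u_0(x)-u_z|+h(z)|\d_xu_0(x)|\lesssim W(z).
\]
In particular $\avg_{Q_z'}|\nabla\phi-(u_0,0)|^2\lesssim W(z)^2$. By
H\"older's inequality and Lemma~\ref{lem:r},
\[
 \avg_{Q_z'}|r|\,\big||\nabla\phi|^2-u_0^2\big|
 \le\avg_{Q_z'}|r|\,|\nabla\phi-(u_0,0)|\,\big(|\nabla\phi|+|u_0|\big)
 \lesssim(hSWA)(z).
\]
Next take $G=u_0^2$ in \eqref{eq:Gr}. The integrand on the right-hand
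side has average $\lesssim(hSAW+hS^2A^2)(z)$ over $Q_z'$. We conclude
by \eqref{eq:fubini}.
\end{proof}

\subsection{Differential inequalities}
For $j=1,2$, define
\[
 F_j(h)=b^j+\int_0^hq(h')^j\,dh',\qquad J_j=\iint F_j(h)\,yw,\qquad
 \cW_j=\iint\rho q^jw^2 .
\]
Note that $\cW_1=\iint fw^2$. Let also $Y=\int\eta_+^3$.

\begin{lemma}\label{lem:ineq}
There is an absolute constant $C$ such that
\begin{align}
 \tfrac14D&\le(I_1+I_2)'+\cW_1+C\cR,\label{eq:D}\\
 \cW_j&\le J_j'+C\Big(\cR+\int f^j\eta_x^2+s^2Y\Big),\qquad j=1,2,\label{eq:W}\\
 Y&\le4I_1'+C\big(a^2+D+\cR\big).\label{eq:Y}
\end{align}
\end{lemma}

\begin{proof}
The oscillation of $\phi$ on a vertical segment is at most $hW$. We also
have $|\bar u|\le A$ and $|\eta|\le\rho$. Therefore
\begin{equation}\label{eq:easy}
 \iint|\eta_xu|\big(|\phi-\psi|+|\phi-\bar\phi|+\rho|w|\big)
 +\int h\,|\eta_x\bar u|\,|\psi-\bar\phi|\lesssim\cR .
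\end{equation}
Since $p\ge0$ and $\eta\le f$, \eqref{eq:D} follows from \eqref{eq:I},
\eqref{eq:easy} and Lemma~\ref{lem:rkin}.

We apply Lemma~\ref{lem:vert} with $F=F_j$, so that $k=hq^j$. We have
$q=b$ for $h\le1$, and $q=1-(1-b)/h$ for $h\ge1$. Hence
\[
 0\le F\le3\rho q^j,\qquad 0\le F'\le1,\qquad 0\le k\le h,\qquad
 |k'|\le3,\qquad F+k\ge\rho q^j .
\]
With \eqref{eq:easy}, this gives $\cW_j\le J_j'+C\cR+|\iint Fr|$. By
\eqref{eq:Gr}, and Lemma~\ref{lem:r} with $\omega=h\rho q^j$,
\[
 \Big|\iint Fr\Big|\lesssim\iint h\rho q^j|\eta_x|\big(|r_x|+|\eta_x|\big)
 \lesssim\int h^2\rho q^j\eta_x^2 .
\]
Now $h^2\rho q^j\lesssim f^j$ where $h\le2$, and
$h^2\rho q^j\lesssim\eta_+^3$ where $h\ge2$. This proves \eqref{eq:W}.

Finally, $\int\eta_-^3\le a^2$ because $\eta>-1$. So \eqref{eq:I1},
\eqref{eq:eta2N} and \eqref{eq:easy} give
\[
 Y\le a^2+2I_1'+3\iint\eta_+|\nabla\phi|^2+C\cR .
\]
Since $\iint\eta_+^2=\int h\eta_+^2\le a^2+Y$, we have
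$3\iint\eta_+|\nabla\phi|^2\le\frac12(a^2+Y)+\frac92D$. This proves
\eqref{eq:Y}.
\end{proof}

\subsection{Size of the functionals}

\begin{lemma}\label{lem:size}
We have
\[
 |I_1|+|I_2|+|J_1|+|J_2|+a^2|V|\lesssim\frac Lb\,a^2\big(a^2+D^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $M=\|\eta\|_{L^\infty}$. Since $\eta$ and $Z$ have mean zero,
\[
 \|Z\|_{L^\infty}\le La,\qquad M\le sL\le L,\qquad M^3\le3sLa^2 .
\]
As $s\le b/100$, the last bound gives $M\le L^{1/3}a$ and
$M^{3/2}\le L^{1/2}a$. Hence
\begin{equation}\label{eq:etaw}
 \iint|\eta w|\le(1+M)^{1/2}a^2\lesssim La^2,\qquad
 \iint\eta^2|w|\le M(1+M)^{1/2}a^2\lesssim La^3 .
\end{equation}
From $\psi=\phi_0+\int_0^hw\,dy$, we get
\[
 V=-\int Zu_0+\iint\eta w,\qquad I_1=\int Z\eta u_0-\iint(\eta^2+Z\eta_x)w .
\]
Thus $|V|\lesssim L(a^2+D^{1/2})$ and $|I_1|\lesssim La(a^2+D^{1/2})$.

Next, write
\[
 \phi-\kappa=\Big(\phi_0-\int\phi_0-\iint w\Big)+\int_0^yw\,dy' .
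\]
The term in parentheses is bounded by $LD^{1/2}/a+a$. The contribution
of the last term to $I_2$ is at most
$\iint\eta^2|w|+(1+M)aD^{1/2}$. So $|I_2|\lesssim La(a^2+D^{1/2})$.

For $J_j$, we note that $F_j(1)=2b^j$, and that
$|F_j(h)-2b^j|\,y\le|\eta|f$. By Green's formula,
$\iint yw=\frac12\int h^2\eta_t=\iint h\eta_xu$. Using \eqref{eq:etaw},
we obtain
\[
 |J_j|\le2bs(1+M)a+\iint|\eta|f|w|\lesssim La^3 .
\]
The lemma follows, since $a^2/b=\max(a,a^2)$.
\end{proof}

\section{End of the proof of Proposition~\ref{prop:reduc}}\label{sec:end}

We assume $s\le c_0b$, with $c_0\le1/100$. The implicit constants below
do not depend on $c_0$, $\lambda$, or the parameter $\nu$ introduced
later. All the quantities are finite, because the solution is regular.

Let $G$ be one of $I_1,I_2,J_1,J_2,a^2V$. An integration by parts in
time and Lemma~\ref{lem:size} give
\[
 \big|[G']\big|\le\frac{4\pi}{T^2}\int_0^T\sin\Big(\frac{\pi t}T\Big)|G|\,dt
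 \lesssim\lambda a^2\big(a^2+[D]^{1/2}\big)\lesssim\lambda\big(a^4+[D]\big).
\]
For small $\lambda$, Lemma~\ref{lem:equi} then yields
$a^4\lesssim[D]$, and so $|[G']|\lesssim\lambda[D]$. Set
\[
 \Xi=[\cW_1]+[\cR].
\]
We average the inequalities of Lemma~\ref{lem:ineq}. For small
$\lambda$, \eqref{eq:D} gives
\begin{equation}\label{eq:low}
 a^4\lesssim[D]\lesssim\Xi .
\end{equation}
Then \eqref{eq:Y} gives $[Y]\lesssim a^2+\Xi$. As
$s\le c_0\min(1,a)$, we infer
\begin{equation}\label{eq:small}
 s^2\big(a^2+[Y]+[D]+[D]^{1/2}\big)\lesssim c_0^2\,\Xi .
\end{equation}
Finally \eqref{eq:W} becomes
\begin{equation}\label{eq:Wav}
 [\cW_j]\lesssim(\lambda+c_0^2)\Xi+[\cR]+\Big[\int f^j\eta_x^2\Big].
\end{equation}

We now estimate $\cR$. Let $0<\nu\le1$, and let $\omega$ be $f$ or
$\rho$. Since $\omega\le\rho$, Young's inequality and \eqref{eq:AWS} give
\[
 \cR\lesssim\nu\iint\omega w^2+\frac1\nu\int\frac{h\rho^2}\omega S^2A^2 .
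\]
Where $h\ge2$, we have $\rho^2/\omega\le2h$. By \eqref{eq:AWS},
\[
 \int{\bf 1}_{h\ge2}\,h^2S^2A^2\lesssim s^2\,Y^{1/2}D^{1/2}\le s^2(Y+D).
\]
In view of \eqref{eq:small}, we obtain
\begin{equation}\label{eq:Rav}
 [\cR]\lesssim\nu\Big[\iint\omega w^2\Big]
 +\frac1\nu\Big[\int{\bf 1}_{h<2}\,\frac h\omega S^2A^2\Big]
 +\frac{c_0^2}\nu\,\Xi .
\end{equation}

\subsection*{The slope}
Let $\Theta=[\int\eta_x^4]$. Take $\omega=f\ge b$ in \eqref{eq:Rav}. By
\eqref{eq:AWS} and \eqref{eq:low},
\[
 [\cR]\lesssim\Big(\nu+\frac{c_0^2}\nu\Big)\Xi
   +\frac1{\nu b}\,\Theta^{1/2}\Xi^{1/2}.
\]
Since $\int f^2\lesssim a^2$, we also have
\[
 \Big[\int f\eta_x^2\Big]\lesssim a\,\Theta^{1/2}
 \lesssim\frac1b\,\Theta^{1/2}\Xi^{1/2}.
\]
Adding \eqref{eq:Wav} with $j=1$, we get
\[
 \Xi\lesssim\Big(\lambda+\nu+\frac{c_0^2}\nu\Big)\Xi
   +\frac1{\nu b}\,\Theta^{1/2}\Xi^{1/2}.
\]
We fix $\nu$ small, and then take $c_0$ and $\lambda_0$ small. The first
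term on the right is absorbed, and we find
$\Theta\gtrsim b^2\Xi\gtrsim b^2a^4$.

\subsection*{The vertical velocity}
Let $K=[\iint w^2]$ and $\Xi'=K+[\cW_2]+[\cR]$. We have
$f\le\rho\lesssim1+\rho q^2$. Therefore
\[
 \Xi\lesssim\Xi',\qquad\Big[\iint\rho w^2\Big]\lesssim\Xi' .
\]
Take $\omega=\rho$ in \eqref{eq:Rav}. Since
$\int hS^2A^2\lesssim s^2D^{1/2}$, \eqref{eq:small} gives
\[
 [\cR]\lesssim\Big(\nu+\frac{c_0^2}\nu\Big)\Xi' .
\]
Moreover $\int f^2\eta_x^2\lesssim s^2a^2\lesssim c_0^2\Xi'$. So
\eqref{eq:Wav} with $j=2$ leads to
\[
 \Xi'\lesssim K+\Big(\lambda+\nu+\frac{c_0^2}\nu\Big)\Xi' .
\]
We choose $\nu$ small again, and decrease $c_0$ and $\lambda_0$ if
necessary. Then $K\gtrsim\Xi'\gtrsim a^4$. This proves
Proposition~\ref{prop:reduc}, and with it Theorems~\ref{theo:main}
and~\ref{theo:mean}.

\section{Further remarks}\label{sec:final}

The initial time plays no role in the argument. For a global solution,
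the slope $c\min(1,a^{3/2})$ is reached in \emph{every} time interval of
length $CL/\min(1,a)$. So the wave never returns to a long-wave state
for longer than a constant multiple of the shock time. In particular,
the lower bound holds for all regular spatially periodic travelling,
standing or time quasi-periodic waves.

\smallbreak
In physical units, let $H$ be the mean depth and $E$ the energy per
period, for unit density. Then $a^2=2E/(gH^2L)$, and for $L\ge H$ the
time in Theorem~\ref{theo:main} is $CL/(\min(1,a)\sqrt{gH})$.

\smallbreak
Our results are lower bounds. They do not decide whether the solution
stays regular after the shock time, and they do not describe the profile
of the bore. We also do not know whether the bound $a^4$ on the vertical
kinetic energy is optimal under the hypotheses of
Theorem~\ref{theo:mean}; for cnoidal waves, this energy is of order
$a^3$. Finally, the primitive $Z$ is tied to the case of one horizontal
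dimension, and we do not treat three-dimensional flows.

\end{document}
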